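\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\mathcal{L}}
\newcommand{\lm}{\ell_{\min}}

\title{Uniqueness of the optimal profile and the law of slow motion\\ for the 1D Swift--Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the energy $\int (u'')^2-q(u')^2+(1-u^2)^2$ has, up to translations, exactly one optimal transition profile, and that this profile is nondegenerate. The result covers the whole range of $q$ in which the profile exists and has oscillating tails. We deduce the exact leading term of the interaction energy of interfaces, and their law of motion under the Swift--Hohenberg and extended Fisher--Kolmogorov equations. The law holds for all times, for all data whose energy exceeds that of the interfaces by at most a small fixed constant.
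\end{abstract}

\section{Introduction, Motivation and Main Results}

The fourth order equation
\begin{equation}\label{orig}
u_t=-W'(u)-2\e^2q\,u_{xx}-2\e^4u_{xxxx},\qquad W(u):=(1-u^2)^2,
\end{equation}
is the Swift--Hohenberg equation \cite{SH} in its bistable regime when $q>0$, and the extended Fisher--Kolmogorov equation when $q<0$. We pose it on the unit circle and stretch space by $1/\e$. This gives
\begin{equation}\label{PDE}
u_t=-2\big(u_{xxxx}+qu_{xx}+f(u)\big),\qquad f(u):=\tfrac12W'(u)=2u(u^2-1),
\end{equation}
on a long circle, which is the $L^2$--gradient flow of
\[
E(u;I):=\int_I\big(u''^2-qu'^2+W(u)\big)\,dx .
\]
We omit $I$ when it is the whole domain. Solutions of moderate energy are close to $\pm1$ outside a few interfaces, and these interfaces move exponentially slowly. The shape and the cost of one interface are given by the \emph{optimal profile problem}
\begin{equation}\label{m}
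m:=\inf\{E(u;\R):\ u\in H^2_{\rm loc}(\R),\ u\mp1\in H^2(\R_\pm)\}.
\end{equation}
Its minimizers solve
\begin{equation}\label{EL}
u''''+qu''+f(u)=0.
\end{equation}
For $|q|<4$ the equilibria $\pm1$ of \eqref{EL} are saddle--foci, with exponents $\pm\lambda,\pm\bar\lambda$, where
\[
\lambda:=\gamma+i\delta,\qquad \gamma:=\tfrac12\sqrt{4-q},\qquad \delta:=\tfrac12\sqrt{4+q}.
\]
In this range the profile oscillates, and there is neither a formula for it nor a maximum principle. We show that it is nevertheless unique and nondegenerate, and we use this to find how the interfaces move.

\subsection{The Allen--Cahn Equation and Higher Order Models}

For the Allen--Cahn equation the picture is complete. Carr and Pego \cite{CP} and Fusco and Hale \cite{FH} derived the ordinary differential equations for the interfaces. Bronsard and Kohn \cite{BK} obtained slow motion from a lower bound on the energy, and Bellettini, Nayam and Novaga \cite{BNN} computed the exponentially small terms in that bound. Otto and Reznikoff \cite{OR} treated data with a fixed excess of energy. The sharp results all rest on the fact that the profile is unique, monotone and nondegenerate.

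The $\Gamma$--limit of $E$ was found in \cite{FM} for $q=0$ and in \cite{CDFL,CSZ} for small $q>0$. Kalies, VanderVorst and Wanner \cite{KVW} proved exponentially slow motion for a class of higher order energies. Hayrapetyan and Rinaldi \cite{HR} treated \eqref{orig} for small $q>0$ and general even potentials. They proved that a function with $N$ zeros at distances $\ell_1,\dots,\ell_N$ satisfies
\begin{equation}\label{HR}
E\ge Nm-C\sum_je^{-\gamma\ell_j},
\end{equation}
and deduced an upper bound on the speed of the interfaces. They point out that an expansion like that of \cite{BNN} is not available at higher order.

An oscillating force between interfaces was predicted formally in \cite{CER}. The general theories of Sandstede \cite{Sa}, Ei \cite{Ei} and Zelik and Mielke \cite{ZM} justify such laws under the \emph{hypothesis} that the profile is nondegenerate. To apply them to data described only by their energy, one also needs uniqueness.

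Both properties are known for $q\le-4$, where the profile is monotone; see Peletier and Troy \cite{PT}, van den Berg \cite{vdB} and Kwapisz \cite{Kw}. In the saddle--focus range, existence and qualitative properties of minimizers are known \cite{PT,KKV,BS}, and \eqref{EL} has infinitely many other heteroclinic orbits \cite{KKV}. Computer--assisted methods can certify that a computed orbit is transverse \cite{vdBS}, but this does not identify it with the minimizer. To our knowledge, uniqueness and nondegeneracy of the minimizer have remained open away from $q=-4$, even for $q=0$.

\subsection{Statement of Main Results}

Let $q_*$ be the largest $q$ such that every periodic function in $H^2_{\rm loc}(\R)$ has nonnegative energy per period. The interpolation inequalities of \cite{CDFL,CSZ} give $q_*>0$, and numerically $q_*\approx1.3$; see \cite{MPT,BS}. If $q>q_*$, inserting many periods of negative energy shows that $m=-\infty$.

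\begin{thm}\label{thm1}
Let $-4<q\le q_*$. Problem \eqref{m} has a minimizer $U$, which is unique up to translations. When normalized by $U(0)=0$, it is odd and positive on $(0,\infty)$. The operator
\[
\La:=\partial_x^4+q\partial_x^2+f'(U)\quad\text{on }L^2(\R)
\]
is nonnegative, and $0$ is a simple isolated eigenvalue, with eigenfunction $U'$.
\end{thm}

\begin{rem}
Together with the known case $q\le-4$, this covers every $q$ for which $m$ is finite. By the implicit function theorem in the class of odd functions, $U$ and $m$ depend analytically on $q$, and $U$ continues as a heteroclinic solution slightly beyond $q_*$.

The form of $W$ matters. Proposition \ref{counter} gives potentials that satisfy the hypotheses of \cite{HR}, are uniformly close to $W$, and have two different optimal profiles.
\end{rem}

As $x\to\infty$, we have
\begin{equation}\label{tail}
U(x)=1+\operatorname{Re}(Ae^{-\lambda x})+O(e^{-2\gamma x}),\qquad A\in\mathbb C\setminus\{0\},
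\end{equation}
together with the differentiated versions of this formula. Define $\mu:=\int_\R U'^2$, $\varphi:=2\arg(\lambda A)$ and
\begin{equation}\label{F}
F(\ell):=16\gamma\delta|A|^2e^{-\gamma\ell}\sin(\varphi-\delta\ell),\qquad V(\ell):=-\int_\ell^\infty F(s)\,ds.
\end{equation}

Fix an even number $N\ge2$. For points $\xi_1<\dots<\xi_N$ on a circle, with indices taken modulo $N$, let $\ell_j:=\xi_{j+1}-\xi_j$ be the \emph{gaps} and let $\lm$ be the shortest one. Set
\[
\mathcal E(\ell_1,\dots,\ell_N):=\min\{E(w):\ w\in H^2,\ w(\xi_j)=0\text{ for all }j\}.
\]
In the next two theorems, all constants depend only on $q$ and $N$.

\begin{thm}\label{thm2}
Let $-4<q<q_*$. There are $c,\ell_0>0$ such that, whenever $\lm\ge\ell_0$,
\[
\mathcal E(\ell_1,\dots,\ell_N)=Nm+\sum_{j=1}^N\Big(V(\ell_j)+O\big(e^{-c\lm}e^{-\gamma\ell_j}\big)\Big).
\]
\end{thm}

In particular, the exponent in \eqref{HR} is optimal, and the correction to $Nm$ takes both signs.

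\begin{thm}\label{thm3}
Let $-4<q<q_*$. There are $\theta,\ell_0,c,C>0$ with the following property. Let $u$ solve \eqref{PDE} on a circle. Assume that the datum $u_0\in H^2$ vanishes at $N$ points whose shortest gap is $d\ge\ell_0$, and that
\[
E(u_0)\le Nm+\theta .
\]
Then for all $t\ge0$ the function $u(\cdot,t)$ has exactly $N$ zeros $\xi_j(t)$, and all gaps are at least $d-C$. For all $t\ge1$,
\begin{equation}\label{law}
\mu\,\dot\xi_j=F_j-F_{j-1}+R_j,
\end{equation}
where
\[
|F_j-F(\ell_j)|\le Ce^{-cd}e^{-\gamma\ell_j},\qquad |R_j|\le Ce^{-cd}\max_i|\dot\xi_i|+Ce^{-ct}.
\]
\end{thm}

\begin{rem}
For \eqref{orig}, the gaps are $d_j=\e\ell_j$ and the interfaces $p_j=\e\xi_j$ obey, to leading order,
\[
\mu\,\dot p_j=\e\big(F(d_j/\e)-F(d_{j-1}/\e)\big).
\]
This is the analogue of the Carr--Pego law. The excess $\theta$ is independent of $\e$, whereas \cite{HR} needs an exponentially small excess to reach exponentially long times.
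\end{rem}

\begin{rem}
Each force $F_j$ is determined up to an error that is small compared with its own amplitude. The law therefore stays informative when the strongest forces balance. For example, $\dot\xi_j\to0$ as $t\to\infty$, so the $F_j$ become equal. Comparison with the longest gap $\ell_{\max}$ then gives, for large $t$,
\[
|\sin(\varphi-\delta\ell_j)|\le C\big(e^{-cd}+e^{-\gamma(\ell_{\max}-\ell_j)}\big).
\]
Thus every gap much shorter than the longest one ends close to the lattice $(\varphi+\pi\mathbb Z)/\delta$.
\end{rem}

\subsection{Outline of the Proof}

Every minimizer $U$ is odd. We split the half--line at the first point $a$ where $U=1$, and use a different convexity on each side. On the \emph{core} $(0,a)$ the potential is not convex, but $f(u)/u$ is increasing, and a fourth order Picone identity applies. On the \emph{tail} $(a,\infty)$ the function $U$ oscillates, but we show that it stays where $W$ is uniformly convex.

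Each argument leaves a boundary term at $a$. Their sum is a quadratic form in two variables, and its positivity gives both uniqueness and nondegeneracy (Section \ref{sec3}). The a priori bounds needed for this are the main work (Section \ref{sec2}). They involve a few explicit constants, all of which can be checked by hand.

In Sections \ref{sec4} and \ref{sec5} we identify the force across a gap with the Hamiltonian of \eqref{EL} at its midpoint, and prove Theorems \ref{thm2} and \ref{thm3}. Minimizing with prescribed zeros follows \cite{BNN,HR}. The cut--and--paste arguments in the phase plane are of the kind used in \cite{LM,KKV}, the variable $(U')^{3/2}$ is used in \cite{vdBV}, and fourth order Picone identities go back to \cite{Du}.

\section{Preliminaries and Assumptions}\label{sec2}

Throughout, $-4<q\le q_*$. We write $\|\cdot\|$ for the $L^2$ norm, and $y_\pm:=\max\{\pm y,0\}$.

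\subsection{Interpolation Inequalities and Existence}

For $q>0$, the function $B\sin(\sqrt{q/2}\,x)$ with $B^2=\frac43(1+q^2/8)$ has mean energy $1-\frac23(1+q^2/8)^2$. This is negative at $q=1.35$, so
\[
q\le q_*<1.35 .
\]
For $s>0$ with $2s>q$, set $k_s:=\sqrt{2s-q}$ and $B_s(y):=k_sy'^2+2syy'+k_ssy^2$. Expanding the square gives
\begin{equation}\label{cal}
y''^2-qy'^2+s^2y^2=(y''+k_sy'+sy)^2-B_s(y)' .
\end{equation}
If $u=1+y\ge0$, then $W(u)\ge y^2$. For $y\in H^2(\alpha,\infty)$ we then have
\begin{equation}\label{pos}
E(u;(\alpha,\infty))=\|y''+k_1y'+y\|^2+B_1(y)(\alpha)+\int_\alpha^\infty\big(W(u)-y^2\big),
\end{equation}
with a nonnegative last integrand.

\begin{lemma}\label{zz}
If $u\in H^2(\alpha,\beta)$ vanishes at $\alpha$ and $\beta$, then $E(u;(\alpha,\beta))\ge0$. If $q<q_*$, then
\[
E(u;(\alpha,\beta))\ge c(q)\int_\alpha^\beta\big(u''^2+u'^2+W(u)\big),\qquad c(q)>0.
\]
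\end{lemma}

\begin{proof}
Odd reflection makes $u$ periodic, which gives the first claim. For the second, write $q$ as a convex combination of $q_*$ and a number below $\min\{q,-1\}$.
\end{proof}

\begin{lemma}\label{exist}
Problem \eqref{m} has a minimizer. Every minimizer is a translate of an odd function that is positive on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $m_+$ be the infimum of $E(u;\R_+)$ over $u-1\in H^2(\R_+)$ with $u(0)=0$. Odd reflection and splitting at a zero give $m=2m_+$.

By Lemma \ref{zz}, removing the part before the last zero does not increase the energy. So there is a nonnegative minimizing sequence for $m_+$. By \eqref{pos}, $y'(0)$ and $\|y''+k_1y'+y\|$ are bounded along it. The equation $y''+k_1y'+y=0$ is stable, so $y$ is bounded in $H^2$. Formula \eqref{pos} also gives weak lower semicontinuity, and a minimizer exists.

Split any minimizer of \eqref{m} at one of its zeros. Both halves have energy $m_+$, so the odd reflection of the right half is again a minimizer. Two minimizers that agree on an interval coincide, since they solve \eqref{EL}. Hence the minimizer is odd about each of its zeros. With two zeros it would be periodic, so it has only one.
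\end{proof}

\subsection{The Euler--Lagrange Equation}

Let $U$ be any odd minimizer, and put $y:=U-1$. By \eqref{EL}, $y\in H^4(\R_+)$, so $U$ lies on the stable manifold of $1$. The two stable exponents have the same real part, and \eqref{tail} follows from the standard asymptotic theory \cite[Ch.~13]{CL}. In particular, $y$ changes sign infinitely often.

The Hamiltonian
\[
H[u]:=2u'u'''-u''^2+qu'^2+W(u)
\]
satisfies $H[u]'=2u'(u''''+qu''+f(u))$, so $H[U]=0$. With $M:=U'''+qU'$, we have
\begin{equation}\label{ham}
M'=-f(U),\qquad 2U'M=U''^2+qU'^2-W(U),
\end{equation}
and
\begin{equation}\label{J}
\int_\alpha^\beta\big(y''^2-qy'^2+yf(U)\big)=\big[y'y''-yM\big]_\alpha^\beta .
\end{equation}

\begin{lemma}\label{shape}
The positive critical points $x_1<x_2<\cdots$ of $U$ are nondegenerate, and
\[
0<U(x_2)<U(x_4)<\dots<1<\dots<U(x_3)<U(x_1).
\]
Moreover, $U'>0$ on $[0,x_1)$ and $U'''(x_2)\le0$.
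\end{lemma}

\begin{proof}
Since minimizers that agree on an interval coincide, the following situations cannot occur.
\begin{itemize}
\item[(a)] $(U,U')=(1,0)$ at some $x>0$. By \eqref{pos}, the energy to the right of $x$ would be positive, and we could replace $U$ by $1$ there.
\item[(b)] $(U,U')(\alpha)=(U,U')(\beta)$ with $\alpha<\beta$. The piece between $\alpha$ and $\beta$ extends periodically, so its energy is nonnegative. Removing it gives a minimizer, and $U$ would be periodic.
\item[(c)] $(U,U')(\alpha)=(U,-U')(\beta)$ with $\alpha<\beta$. Reversing this piece gives a minimizer, and $U$ would be even about $(\alpha+\beta)/2$.
\end{itemize}
At a positive critical point, $U''^2=W(U)>0$ by (a). Also $U'(0)>0$, because $U''(0)=0$ and $H[U]=0$.

Put $x_0:=0$, and call $[x_{j-1},x_j]$ the $j$th lap. On each lap, regard the speed $|U'|$ as a function of the level $U$. We claim that $U(x_{j+1})$ lies strictly between $U(x_{j-1})$ and $U(x_j)$. This is true for $j=1$, since $U(x_2)>0$. Suppose it holds for $j$. Lap $j+2$ starts with zero speed at a level where lap $j$ has positive speed. If it reached the level $U(x_j)$, where lap $j$ has zero speed, the two speeds would agree somewhere, contrary to (b). This proves the claim. Since $U\to1$, the ordering follows.

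Lap $3$ is slower than lap $2$ at the level $U(x_3)$. By (c) it is then slower at all levels in $(U(x_2),U(x_3)]$. Taylor's formula at $x_2$ gives
\[
U'^2=2U''(x_2)\big(U-U(x_2)\big)+\tfrac23U''(x_2)U'''(x_2)(x-x_2)^3+O\big((x-x_2)^4\big).
\]
Hence $U'''(x_2)\le0$.
\end{proof}

Let $a<b$ be the first two positive zeros of $y$, and define
\[
P:=U'(a)>0,\qquad \kappa:=-\frac{U''(a)}{P},\qquad \sigma:=\frac{\kappa^2+q}{2},\qquad \eta:=1-U(x_2)\in(0,1).
\]
By \eqref{ham}, $M(a)=\sigma P$.

We compare the tail with the linear one. Let $k:=k_2=2\gamma\ge1.627$, and let $G$ solve $G''+kG'+2G=0$ on $\R_+$ with $G(0)=0$ and $G'(0)=1$. Set
\[
Y:=P\,G(\cdot-a),\qquad r:=y''+ky'+2y\quad\text{on }(a,\infty).
\]
Then $y=Y+G*r$ on $(a,\infty)$, where $r$ is extended by zero. The following bounds are checked in Appendix \ref{appG}:
\begin{equation}\label{G}
\begin{gathered}
\max G\le0.361,\qquad G'\ge-0.26,\qquad \|G\|\le0.392,\qquad \|G'\|^2=1/(2k),\\
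\max G_-\le0.11\max G,\qquad \|G_-\|\le0.11\|G\|,\qquad \|G*r\|\le0.532\|r\|.
\end{gathered}
\end{equation}

\begin{lemma}\label{slope}
We have $U''\le0$ on $[0,a]$, and $P<0.85$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the first undershoot.} Put $P_b:=-y'(b)>0$ and $\kappa_b:=y''(b)/P_b$. On $[b,x_2]$ we have $M'\ge0$, and $M(x_2)\le0$ by Lemma \ref{shape}. So $M=(y''+qy)'\le0$ there. Since $y''(x_2)=\sqrt{W(1-\eta)}=\eta(2-\eta)$,
\[
y''+qy\ge\eta(2-\eta-q)\quad\text{on }[b,x_2].
\]
Evaluating at $b$, and also integrating with respect to $y\in(-\eta,0)$, we obtain
\[
\kappa_bP_b\ge\eta(2-\eta-q)\ge-0.35\,\eta,\qquad P_b^2\ge\eta^2(4-2\eta-q)\ge0.65\,\eta^2 .
\]
Thus $\kappa_b\ge-0.44\ge-0.28k$.

\textbf{Step 2: the first overshoot.} On $[a,b]$ we have $y\ge0$, so $yf(U)=4y^2+6y^3+2y^4\ge4y^2$. By \eqref{J} and \eqref{cal} with $s=2$,
\[
\kappa P^2-\kappa_bP_b^2\ge k(P^2-P_b^2)+\int_a^br^2 .
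\]
From $y'(b)=Y'(b)+(G'*r)(b)$ and \eqref{G} we get $\int_a^br^2\ge2k(P_b-0.26P)_+^2$. With $z:=P_b/P$, it follows that
\begin{equation}\label{klow}
\frac\kappa k\ge1-1.28z^2+2(z-0.26)_+^2\ge1-\frac{2\cdot1.28}{2-1.28}\,(0.26)^2>0.759 .
\end{equation}

\textbf{Step 3: the core.} On $[0,a]$, regard $p:=U'$ and $v:=p^{3/2}$ as functions of $u=U\in[0,1]$. Then $v_u=\frac32U''p^{-1/2}$, and $H[U]=0$ becomes
\begin{equation}\label{v}
v_{uu}=-\tfrac34\big(qp^{-1/2}+W(u)p^{-5/2}\big),\qquad v_u(0)=0,\qquad v_u(1)=-\tfrac32\kappa P^{1/2}.
\end{equation}
If $q\ge0$, this gives $v_u\le0$, that is, $U''\le0$. If $q<0$, the function $X:=-U''$ satisfies $-X''+|q|X=-f(U)\ge0$, with $X(0)=0$ and $X(a)=\kappa P>0$. So $X\ge0$ by the maximum principle.

In both cases $p\ge P$. Integrating \eqref{v} and using $\int_0^1W=\frac8{15}$ gives
\[
2\kappa\le\frac{q_+}{P}+\frac{8}{15P^3}.
\]
The left side exceeds $2.46$ by \eqref{klow}. If $P\ge0.85$, the right side is less than $2.46$.
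\end{proof}

\begin{lemma}\label{range}
We have $0.77\le U\le1.51$ on $[a,\infty)$, and $1.65\le\sigma\le2.76$.
\end{lemma}

\begin{proof}
Write $W(U)=4y^2+4y^3+y^4$ and $\rho:=\|r\|$. By minimality, the tail has no more energy than $1+Y$, which has the same value and slope at $a$. By \eqref{cal} with $s=2$, this says
\[
\rho^2+\int_a^\infty(4y^3+y^4)\le\int_a^\infty(4Y^3+Y^4).
\]
Lemma \ref{slope} and \eqref{G} give
\[
Y\le0.307,\qquad Y_-\le0.034,\qquad \|Y_-\|\le0.037,
\]
\[
\int_a^\infty(4Y^3+Y^4)\le(4\cdot0.307+0.307^2)(0.85\cdot0.392)^2\le0.147 .
\]
Since $y\ge-\eta>-1$, we have $4y^3+y^4\ge-\min\{4\eta,3\}\,y_-^2$. Moreover, $|y-Y|\le0.392\rho$ and $\|y-Y\|\le0.532\rho$. Therefore
\begin{equation}\label{rho}
\rho^2\le0.147+\min\{4\eta,3\}\,(0.037+0.532\rho)^2,\qquad \eta\le0.034+0.392\rho .
\end{equation}

If $\rho\ge1.5$, dividing by $\rho^2$ gives $1\le0.066+3(0.557)^2<0.997$, which is false. If $0.5\le\rho\le1.5$, then $0.037+0.532\rho\le0.606\rho$, and \eqref{rho} gives
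\[
1\le0.147\rho^{-2}+0.05+0.576\rho .
\]
The right side is convex in $\rho$ and is below $0.98$ at both endpoints, so this is false too. Hence $\rho<0.5$. It follows that $\eta\le0.23$ and $y\le0.307+0.196<0.51$.

On the tail, $y$ solves $y''''+qy''+\Lambda y=0$, where $\Lambda:=2U(U+1)\in[1.65^2,2.76^2]$. By \eqref{J},
\[
\kappa P^2=\int_a^\infty(y''^2-qy'^2+\Lambda y^2),
\]
and \eqref{cal} gives $\kappa\ge k_{1.65}$. By \eqref{cal} again, this quadratic form is nonnegative on $H^2_0(a,\infty)$. So $y$ minimizes it among functions with the same value and slope at $a$. Testing with the solution of $\tilde y''+k_s\tilde y'+s\tilde y=0$ for $s=2.76$ gives $\kappa\le k_{2.76}$. Since $\kappa=\sqrt{2\sigma-q}$, the bounds on $\sigma$ follow.
\end{proof}

\begin{lemma}\label{core}
We have $P\ge0.13\,q$, and $2U'^2-4UU''-qU^2\ge0$ on $[0,a]$.
\end{lemma}

\begin{proof}
For $q\le0$ both claims follow from $P>0$ and $U''\le0$. Let $q>0$, and put $P_0:=U'(0)=\max_{[0,a]}U'$. By \eqref{v},
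\[
P_0^{3/2}\ge v(0)-v(1)\ge\tfrac34P_0^{-5/2}\int_0^1(1-u)W(u)\,du=\tfrac{11}{40}P_0^{-5/2},
\]
so $P_0\ge0.724$. By \eqref{ham}, $M(0)=\frac12(qP_0-1/P_0)$, and
\[
M(a)-M(0)=\int_0^1|f(u)|\,\frac{du}p\ge\frac1{2P_0}.
\]
Hence $\sigma P=M(a)\ge0.362\,q$, which gives $P\ge0.13\,q$. Since $\sqrt{2\sigma-1.35}/\sigma$ decreases for $\sigma\ge1.35$, we also get
\[
\kappa P\ge0.362\,q\,\frac{\sqrt{2\sigma-1.35}}{\sigma}\ge0.362\,q\,\frac{\sqrt{4.17}}{2.76}\ge\frac q4 .
\]

The function $U''+qU$ is convex on $[0,a]$, because its second derivative is $-f(U)$. It vanishes at $0$ and equals $q-\kappa P\le\frac34q$ at $a$. As $U$ is concave there, $U''+qU\le\frac34q\,x/a\le\frac34qU$. Thus $-4UU''\ge qU^2$.
\end{proof}

\section{Uniqueness and Nondegeneracy: Proof of Theorem \ref{thm1}}\label{sec3}

\begin{prop}\label{key}
Let $U$ be an odd minimizer and let $s:=1.24$. Let $\Lambda\in L^\infty(\R_+)$ satisfy
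\[
\Lambda\ge f(U)/U=2(U^2-1)\ \text{ on }(0,a),\qquad \Lambda\ge s^2\ \text{ on }(a,\infty).
\]
Then every nonzero $\phi\in C^\infty([0,\infty))\cap H^2(\R_+)$ with $\phi(0)=0$ satisfies
\[
Q_\Lambda(\phi):=\int_0^\infty\big(\phi''^2-q\phi'^2+\Lambda\phi^2\big)>0 .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: the core.} The function $h:=\phi/U$ is smooth on $[0,a]$. Put $\chi:=Uh^2$, $\alpha:=h(a)$ and $\beta:=h'(a)$. Direct computation gives
\[
\phi''^2-U''\chi''=(Uh''+2U'h')^2-2UU''h'^2,\qquad \phi'^2-U'\chi'=U^2h'^2 .
\]
By \eqref{EL}, and since $U''(0)=\chi(0)=0$,
\[
\int_0^a\big(U''\chi''-qU'\chi'+f(U)\chi\big)=(U''\chi'-M\chi)(a)=-\kappa P(P\alpha^2+2\alpha\beta)-\sigma P\alpha^2 .
\]
Note that $f(U)\chi\le\Lambda\phi^2$. We expand the square and integrate the term $2UU'(h'^2)'$ by parts. This yields
\begin{align*}
\int_0^a(\phi''^2-q\phi'^2+\Lambda\phi^2)\ge{}&\int_0^a\Big(U^2h''^2+(2U'^2-4UU''-qU^2)h'^2\Big)\\
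&+2P\beta^2-\kappa P(P\alpha^2+2\alpha\beta)-\sigma P\alpha^2 .
\end{align*}
The coefficient of $h'^2$ is nonnegative by Lemma \ref{core}.

\textbf{Step 2: the tail.} We have $\phi(a)=\alpha$ and $\phi'(a)=P\alpha+\beta$. Apply \eqref{cal} on $(a,\infty)$ and add the result to Step 1. With $D:=\kappa-k_s$, we obtain
\begin{equation}\label{sum}
Q_\Lambda(\phi)\ge\int_0^aU^2h''^2+\int_a^\infty(\phi''+k_s\phi'+s\phi)^2+\mathcal B(\alpha,\beta),
\end{equation}
where
\[
\mathcal B:=(k_s+2P)\beta^2+2(s-DP)\alpha\beta+\big(k_ss+(2s-\sigma)P-DP^2\big)\alpha^2 .
\]

\textbf{Step 3: $\mathcal B$ is positive definite.} By Lemma \ref{range},
\[
2s-\sigma\ge-0.28,\qquad 0\le D\le\sqrt{5.52-q}-\sqrt{2.48-q}<1 .
\]
It therefore suffices to show that $\Delta(k_s,P,D)>0$, where
\[
\Delta(K,P,D):=(K+2P)(1.24K-0.28P-DP^2)-(1.24-DP)^2 .
\]
For $K,P,D\ge0$, the function $\Delta$ is concave in $P$ and concave in $D$. Where it is positive, it increases with $K$.

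Suppose first that $0.13\le P\le0.85$. We have $k_s\ge1.06$, and the values of $\Delta(1.06,P,D)$ at the corners are
\[
\begin{array}{c|cc}
 & D=0 & D=1\\ \hline
P=0.13 & >0.14 & >0.43\\
P=0.85 & >1.43 & >0.82
\end{array}
\]
So $\Delta>0$ in this case. If $P<0.13$, then $q<1$ by Lemma \ref{core}, and hence $k_s\ge1.21$. Since $\Delta(1.21,0,D)>0.27$ and $\Delta(1.21,0.13,D)>0$, again $\Delta>0$.

Thus $Q_\Lambda(\phi)\ge0$. If equality holds, \eqref{sum} forces $\alpha=\beta=0$, then $h=0$ on the core and $\phi=0$ on the tail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence and oddness were proved in Lemma \ref{exist}. Let $U$ and $\tilde U$ be odd minimizers, labeled so that $\tilde U$ reaches $1$ no later than $U$. The difference $\phi:=\tilde U-U$ solves
\[
\phi''''+q\phi''+\Lambda\phi=0,\qquad \Lambda:=2(U^2+U\tilde U+\tilde U^2-1).
\]
Since $\phi(0)=\phi''(0)=0$, integration by parts gives $Q_\Lambda(\phi)=0$.

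Both functions are positive on $\R_+$, so $\Lambda\ge2(U^2-1)$. On $(a,\infty)$ both are at least $0.77$, by Lemma \ref{range}. There $\Lambda\ge6(0.77)^2-2>1.24^2$. Proposition \ref{key} now gives $\phi=0$.

The operator $\La$ is nonnegative because $U$ is a minimizer. Its essential spectrum is $[4-q_+^2/4,\infty)$, and $\La U'=0$. Let $\La\phi=0$. Subtracting a multiple of $U'$, we may assume that $\phi(0)=0$. The function $\Lambda:=f'(U)=6U^2-2$ satisfies the hypotheses of Proposition \ref{key}, and
\[
0=\langle\La\phi,\phi\rangle=Q_\Lambda(\phi)+Q_\Lambda\big(\phi(-\,\cdot)\big).
\]
Hence $\phi=0$.
\end{proof}

\section{The Interaction Energy: Proof of Theorem \ref{thm2}}\label{sec4}

From now on $q<q_*$. Let $U_\ell$ be the function on $[0,\ell]$ obtained by joining $U(x)$ to $U(\ell-x)$ with a fixed cutoff in $[\ell/2-1,\ell/2+1]$. Let $U_\xi$ equal $(-1)^jU_{\ell_j}(\cdot-\xi_j)$ on the $j$th gap.

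The function $U_\xi$ is smooth, because $U$ is odd. It solves \eqref{EL} up to an error $O(e^{-\gamma\lm/2})$ in $L^2\cap L^\infty$, and $E(U_\xi)\to Nm$ as $\lm\to\infty$. In Lemmas \ref{compact} and \ref{coercive}, $w\in H^2$ vanishes at all the $\xi_j$.

\begin{lemma}\label{compact}
For every $\tau>0$ there are $\theta,\ell_0>0$ such that, if $\lm\ge\ell_0$, then $E(w)\ge Nm-\tau$. If in addition $E(w)\le Nm+\theta$, then $\|w-U_\xi\|_{H^2}\le\tau$, after replacing $w$ by $-w$ if necessary.
\end{lemma}

\begin{proof}
First let $u_n$ be a minimizing sequence for $m_+$, and let $z_n$ be the last zero of $u_n$. The part after $z_n$ has energy at least $m_+$, so Lemma \ref{zz} gives
\[
\int_0^{z_n}\big(u_n''^2+u_n'^2+W(u_n)\big)\to0 .
\]
Since $u'^2+W\ge2|u'|\sqrt W$, we have $\sup_{[0,z_n]}|u_n|\to0$, and then $z_n\to0$.

The translates $u_n(z_n+\cdot)-1$ converge weakly in $H^2$ to $U-1$, by the proof of Lemma \ref{exist} and by uniqueness. Each of the three terms in \eqref{pos} is lower semicontinuous, so each converges. The convergence is therefore strong, and $u_n-U\to0$ in $H^2(\R_+)$.

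Now consider a gap of length $\ell\to\infty$ on which $w$ has bounded energy. By Lemma \ref{zz}, its middle third contains a unit interval on which $w$ is $o(1)$--close in $H^2$ to $1$ or $-1$. Cutting off in this interval produces, up to sign and reflection, two competitors for $m_+$. The total energy changes by $o(1)$. So the gap has energy at least $m-o(1)$. If its energy is $m+o(1)$, both competitors are minimizing, and $w$ is $o(1)$--close to $\pm U_\ell$. The signs alternate, since $w\in C^1$ and $U'(0)\ne0$.
\end{proof}

\begin{lemma}\label{coercive}
There is $c_0>0$ such that, if $\lm$ is large and $\|\Lambda-f'(U_\xi)\|_\infty$ is small, then
\begin{equation}\label{coer}
\int(\phi''^2-q\phi'^2+\Lambda\phi^2)\ge c_0\|\phi\|_{H^2}^2\quad\text{whenever }\phi(\xi_j)=0\text{ for all }j .
\end{equation}
Suppose also that $\|w-U_\xi\|_{H^2}$ is small, and that $w''''+qw''+f(w)=g$ weakly against all such $\phi$. Then
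\begin{equation}\label{close}
\|w-U_\xi\|_{H^2}\le C\big(\|g\|+e^{-\gamma\lm/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Consider $Q_{f'(U)}$ on $\{\phi\in H^2(\R_+):\phi(0)=0\}$. It is nonnegative by density. Its null vectors solve a linear equation and are smooth, so they vanish by Proposition \ref{key}. It is a compact perturbation of the coercive form $Q_4$, and hence it is coercive.

On each gap, use a partition $\chi_1^2+\chi_2^2=1$ that varies only in the middle third. The localization errors are $O(1/\lm)\|\phi\|_{H^2}^2$, and \eqref{coer} follows. For \eqref{close}, test the equation for $w-U_\xi$ with $w-U_\xi$ itself.
\end{proof}

\begin{lemma}\label{force}
There are $\omega_0,C>0$ such that the following holds. If $u''''+qu''+f(u)=g$ on $(0,\ell)$ and
\[
\|u-U_\ell\|_{H^2}+\|g\|_\infty+e^{-\gamma\ell/4}\le\omega\le\omega_0,
\]
then
\[
\big|H[u](\ell/2)-F(\ell)\big|\le C\big(\omega^{1/3}e^{-\gamma\ell}+\omega\|g\|_\infty\big).
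\]
\end{lemma}

\begin{proof}
By the equation, $u-U_\ell=O(\omega)$ in $C^3$. Define $\zeta=(\zeta_-,\zeta_+)\in\mathbb C^2$ by
\[
(u-1,u',u'',u''')=\operatorname{Re}\big[\zeta_-(1,-\lambda,\lambda^2,-\lambda^3)+\zeta_+(1,\lambda,\lambda^2,\lambda^3)\big].
\]
Using $2\lambda^2+q=4i\gamma\delta$, we find, for bounded $\zeta$,
\begin{equation}\label{zeta}
\zeta_\pm'=\pm\lambda\zeta_\pm+O(|\zeta|^2+|g|),\qquad H[u]=8\gamma\delta\operatorname{Im}(\lambda^2\zeta_-\zeta_+)+O(|\zeta|^3).
\end{equation}

Choose $R$ with $e^{-\gamma R}=\omega^{2/3}$. Then $R\le\ell/6$, and $\zeta=O(\omega^{2/3})$ on $[R,\ell-R]$. Integrate the equation for $\zeta_-$ forward from $R$, and that for $\zeta_+$ backward from $\ell-R$. Absorbing the quadratic term in a weighted supremum norm gives
\[
|\zeta(x)|\le C\omega^{2/3}\big(e^{-\frac34\gamma(x-R)}+e^{-\frac34\gamma(\ell-R-x)}\big)+C\|g\|_\infty\quad\text{on }[R,\ell-R].
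\]
Consequently,
\[
\big|e^{\lambda\ell/2}\zeta_-(\ell/2)-e^{\lambda R}\zeta_-(R)\big|\le C\int_R^{\ell/2}e^{\gamma x}(|\zeta|^2+|g|)\,dx\le C\big(\omega^{2/3}+e^{\gamma\ell/2}\|g\|_\infty\big).
\]
By \eqref{tail}, $e^{\lambda R}\zeta_-(R)=A+O(e^{-\gamma R}+\omega e^{\gamma R})=A+O(\omega^{1/3})$. The same argument applies to $\zeta_+$, so
\[
\zeta_\pm(\ell/2)=\big(A+O(\omega^{1/3})\big)e^{-\lambda\ell/2}+O(\|g\|_\infty).
\]
Insert this in \eqref{zeta}. Since $|\lambda|^2=2$, we have $8\gamma\delta\operatorname{Im}(\lambda^2A^2e^{-\lambda\ell})=F(\ell)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
A minimizer $w$ for $\mathcal E$ exists by Lemma \ref{zz}. It solves \eqref{EL} in each gap, so $H[w]$ has a constant value $H_j$ in the $j$th gap. Lemma \ref{compact} shows that $\mathcal E\to Nm$ as $\lm\to\infty$. Together with \eqref{close}, it gives $\|w-U_\xi\|_{H^2}\le Ce^{-\gamma\lm/2}$, up to sign. By Lemma \ref{force},
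\[
H_j=F(\ell_j)+O(e^{-c\lm}e^{-\gamma\ell_j}).
\]

Stretch the $j$th gap by the map $x\mapsto x+t\chi(x)$, where $\chi$ passes from $0$ to $1$ inside that gap. The energy of $w$ changes by $t\int H[w]\chi'+O(t^2)=tH_j+O(t^2)$. Hence $\mathcal E$ is locally semiconcave in $\ell_j$, and $\partial\mathcal E/\partial\ell_j=H_j$ for almost every $\ell_j$.

Increase the gaps one after another to a common length $R$, and integrate these derivatives. The shortest gap does not decrease in the process. Letting $R\to\infty$ proves the theorem.
\end{proof}

\section{Slow Motion Dynamics: Proof of Theorem \ref{thm3}}\label{sec5}

By standard semilinear parabolic theory, the solution is global, continuous with values in $H^2$, and smooth for $t>0$. The velocity $w:=u_t$ satisfies
\[
\frac{d}{dt}E(u)=-\|w\|^2,\qquad w_t+2\La_uw=0,\qquad \La_u:=\partial_x^4+q\partial_x^2+f'(u).
\]
We take $\theta$ small and $\ell_0$ large.

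\medskip\noindent\textbf{Step 1: a priori bounds.}
As long as the gaps exceed $d/2$, Lemma \ref{compact} shows that $\|u-U_\xi\|_{H^2}$ is small, after a change of sign if necessary. So $u$ has exactly $N$ zeros. They are simple, and they move continuously. Let $[0,T)$ be the maximal interval on which all gaps exceed $d/2$. We work on this interval.

Lemma \ref{compact} also gives $E(u)\ge Nm-\theta$, so $\int_0^T\|w\|^2\,dt\le2\theta$. In particular $\|u(t)-u_0\|\le2\sqrt\theta$ for $t\le2$, and the zeros move by at most $1$ during this time.

Since $f'(u)$ is bounded, every solution of $z_t+2\La_uz=g$ satisfies
\begin{equation}\label{smooth}
\|z(t)\|_{H^1}\le C\Big(\|z(t')\|+\sup_{[t',t]}\|g\|\Big),\qquad \tfrac12\le t-t'\le1,
\end{equation}
uniformly in the length of the circle. It follows that, for $t\ge1$, the quantity
\[
\omega(t):=\|u-U_\xi\|_{H^2}+\|w\|_{H^1}+e^{-\gamma d/8}
\]
is as small as we wish. Moreover, $\dot\xi_j=-w(\xi_j)/u_x(\xi_j)=O(\omega)$.

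\medskip\noindent\textbf{Step 2: the velocity aligns with the translations.}
Let $\psi_j:=\chi((x-\xi_j)/d)\,U'(x-\xi_j)$, where $\chi=1$ on $[-\frac18,\frac18]$ and $\chi$ is supported in $(-\frac15,\frac15)$. These functions have disjoint supports, and
\[
\|\La_u\psi_j\|+\|\partial_t\psi_j\|+\big|\|\psi_j\|^2-\mu\big|\le C\omega .
\]
Write $w=\sum_ja_j\psi_j+w_\perp$, with $w_\perp$ orthogonal to all the $\psi_j$. Put $\alpha:=|(a_1,\dots,a_N)|$ and $\beta:=\|w_\perp\|$. The equation for $w$ gives
\begin{equation}\label{split}
|\dot a_j|+\|\partial_tw_\perp+2\La_uw_\perp\|\le C\omega(\alpha+\beta).
\end{equation}

We can also write $w_\perp=\phi+\sum b_j\psi_j$ with $\phi(\xi_j)=0$. By orthogonality, $\|\phi\|^2=\beta^2+\sum b_j^2\|\psi_j\|^2$. So \eqref{coer} yields $\langle\La_uw_\perp,w_\perp\rangle\ge(c_0-C\omega)\|\phi\|^2\ge\frac12c_0\beta^2$. Hence
\[
\dot\beta\le-c_0\beta+C\omega(\alpha+\beta),\qquad |\dot\alpha|\le C\omega(\alpha+\beta).
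\]

Fix $t_0\ge1$ and $t\ge t_0+1$, and set $\bar\omega:=\sup_{[t_0,t]}\omega$ and $c_1:=c_0/2$. For a suitable constant $K$, these inequalities imply
\[
\frac d{dt}(\beta-K\bar\omega\alpha)\le-c_1(\beta-K\bar\omega\alpha)\quad\text{on }[t_0,t].
\]
Thus $\beta(t')\le K\bar\omega\alpha(t')+e^{-c_1(t'-t_0)}$ for $t'\in[t_0,t]$. By Gronwall's inequality, $\alpha\le C(\alpha(t)+e^{-c_1(t-t_0)})$ on $[t-1,t]$. Combining \eqref{smooth} and \eqref{split}, we obtain
\begin{equation}\label{perp}
\|w_\perp(t)\|_{H^1}\le C\Theta,\qquad \Theta:=\bar\omega\alpha(t)+e^{-c_1(t-t_0)} .
\end{equation}

\medskip\noindent\textbf{Step 3: the balance of forces.}
Near $\xi_j$ we have $U_\xi=(-1)^jU(\cdot-\xi_j)$. By \eqref{perp}, $\dot\xi_j=-(-1)^ja_j+O(\Theta)$. With $|\dot\xi|:=\max_j|\dot\xi_j|$, it follows that
\begin{equation}\label{wxi}
\|w\|_{H^1}\le C\big(|\dot\xi|+e^{-c_1(t-t_0)}\big),\qquad \Theta\le C\big(\bar\omega|\dot\xi|+e^{-c_1(t-t_0)}\big).
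\end{equation}

Let $H_j$ be the value of $H[u]$ at the midpoint of the $j$th gap. By \eqref{PDE}, $\partial_xH[u]=-u_xw$. Between the two midpoints adjacent to $\xi_j$, we have $u_x=(-1)^j\psi_j+O(\omega)$ in $L^2$. Integrating over this interval gives
\[
H_j-H_{j-1}=-(-1)^j\mu a_j+O(\Theta)=\mu\dot\xi_j+O(\Theta).
\]
Now apply Lemma \ref{force} to $\pm u$, with $g=\mp w/2$. We obtain numbers $F_j$ such that
\begin{equation}\label{prelaw}
\begin{gathered}
\mu\dot\xi_j=F_j-F_{j-1}+O\big(\bar\omega|\dot\xi|+e^{-c_1(t-t_0)}\big),\\
|F_j-F(\ell_j)|\le C\bar\omega^{1/3}e^{-\gamma\ell_j}.
\end{gathered}
\end{equation}

First take $t_0=1$. Then \eqref{prelaw} and \eqref{wxi} give
\begin{equation}\label{speed}
|\dot\xi|+\|w\|_{H^1}\le C\big(e^{-\gamma d/2}+e^{-c_1t}\big).
\end{equation}
By \eqref{close}, $\omega(t)\le C(e^{-\gamma d/8}+e^{-c_1t})$.

Next take $t_0=t/2$. Then $\bar\omega^{1/3}\le C(e^{-cd}+e^{-ct})$ for some $c\in(0,\gamma)$. Moving all terms of order $e^{-ct}$ into $R_j$, we obtain \eqref{law} with the stated bounds for $4\le t<T$. For $1\le t\le4$ these bounds hold after enlarging $C$.

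\medskip\noindent\textbf{Step 4: the law holds for all times.}
Let $t_1:=2\gamma d/c$. By Step 1 and \eqref{speed}, the gaps change by at most a constant $C_1$ on $[0,t_1]$. Choose a local minimum point $\bar\ell$ of $F$ with
\[
d-C_1-4\pi/\delta\le\bar\ell\le d-C_1-2\pi/\delta .
\]
Put $\Pi:=F/F(\bar\ell)$ and $\varrho:=e^{-2\pi\gamma/\delta}<1$. The function $\Pi$ decreases from the value $1$ on $[\bar\ell,\bar\ell+\pi/\delta]$, and it is at most $\varrho$ beyond this interval. For $t\ge t_1$, and as long as all gaps exceed $\bar\ell$, the law \eqref{law} gives
\[
\frac{\mu\,\dot\ell_j}{|F(\bar\ell)|}=2\Pi(\ell_j)-\Pi(\ell_{j+1})-\Pi(\ell_{j-1})+O(e^{-cd}).
\]

We use a Lyapunov function of the type known for forward--backward diffusion \cite{Pl}. Let
\[
\Psi(\ell):=\int_\ell^\infty(\Pi-\varrho)_+,\qquad S:=\sum_j\Psi(\ell_j),\qquad g_j:=(\Pi(\ell_j)-\varrho)_+ .
\]
Then $S(t_1)=0$, and summation by parts gives
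\[
\frac{\mu\,\dot S}{|F(\bar\ell)|}\le-\sum_j(g_{j+1}-g_j)^2+O(e^{-cd}).
\]
The total length is conserved, so some gap is at least $d$, and the corresponding $g_j$ is zero. On the other hand, $\Psi(\ell_j)\le(\pi/\delta)g_j$. If $S=\Psi(\bar\ell)/2$, then $\max_jg_j$ is therefore bounded below by a positive constant independent of $d$, and so $\dot S<0$.

Hence $S$ never reaches $\Psi(\bar\ell)/2$, and no gap reaches $\bar\ell\ge d-C$. Thus $T=\infty$. Finally, $\int_0^\infty\|w\|^2\,dt<\infty$ and \eqref{smooth} show that $\dot\xi_j\to0$ as $t\to\infty$. \qed

\appendix
\section{Appendix}

\subsection{The Linear Tail}\label{appG}

We verify \eqref{G}. Write $\lambda=\sqrt2e^{i\vartheta}$. Since $q<1.35$, we have $\cos\vartheta=k/\sqrt8>0.5755$. Hence $\vartheta<0.958$, $\cot\vartheta>0.703$ and $\vartheta\cot\vartheta>0.67355$.

We have $G(x)=e^{-\gamma x}\sin(\delta x)/\delta$. The maximum of $G$ is attained at $\delta x=\vartheta$, and the minimum of $G'$ at $\delta x=2\vartheta$. So
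\[
\max G=2^{-1/2}e^{-\vartheta\cot\vartheta}<0.361,\qquad \min G'=-e^{-2\vartheta\cot\vartheta}>-0.26 .
\]
Moreover, $G(x+\pi/\delta)=-e^{-\pi\cot\vartheta}G(x)$ with $e^{-\pi\cot\vartheta}<0.11$, which gives the two bounds on $G_-$.

Multiplying the equation for $G$ by $G'$ and by $G$ gives $\|G'\|^2=1/(2k)$ and $\|G\|^2=1/(4k)<0.392^2$. Finally,
\[
|2-\nu^2+ik\nu|^2=\nu^4-q\nu^2+4\ge3.544\qquad\text{for all }\nu\in\R,
\]
and Plancherel's theorem gives $\|G*r\|\le0.532\|r\|$.

\subsection{Potentials with Two Optimal Profiles}

\begin{prop}\label{counter}
Let $-4<q<q_*$. There are smooth even potentials $\tilde W\ge W$, equal to $W$ near $\pm1$ and arbitrarily close to $W$ in the uniform norm, for which \eqref{m} has two minimizers that are not translates of each other.
\end{prop}

\begin{proof}
Let $\chi\ge0$ be a nonzero smooth even function, supported in $(-1,1)$ and nonincreasing on $\R_+$. Let $I\subset(U(x_3),\infty)$ be a compact interval with $U(x_1)$ in its interior. For $\tau\in I$ and small $h>0$, set
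\[
W_\tau(u):=W(u)+h\,\chi\big((|u|-\tau)/h\big).
\]
Lemmas \ref{zz} and \ref{exist} apply to $W_\tau$, since it is even and $W_\tau\ge W$. Suppose that, for arbitrarily small $h$, the odd minimizer $U_\tau$ is unique for every $\tau\in I$. By compactness, it then depends continuously on $\tau$.

The energy of $U_\tau$ for the potential $W$ is at most $m+Ch$. By the proof of Lemma \ref{compact}, $U_\tau-U\to0$ in $H^2$ as $h\to0$, uniformly in $\tau$. Since $W_\tau'$ is locally bounded uniformly in $h$, the convergence also holds in $C^3_{\rm loc}$. Therefore $\max U_\tau-\tau$ changes sign on $I$, and we may choose $\tau$ with $\max U_\tau=\tau$.

Take a fixed $\phi\in C_c^\infty(0,\infty)$ that equals $1$ near $x_1$. The second variation at $U_\tau$ in the direction $\phi$ is
\[
O(1)+\frac1h\int\chi''\Big(\frac{U_\tau-\tau}h\Big)\phi^2\,dx=h^{-1/2}\Big(c\int_0^\infty\chi''(s)s^{-1/2}\,ds+o(1)\Big),
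\]
with $c>0$, because the maximum is nondegenerate. The last integral equals $\frac12\int_0^\infty\chi'(s)s^{-3/2}\,ds<0$. For small $h$ this contradicts minimality.
\end{proof}

\end{document}
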